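\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\WTits}{W_{\cT}}
\newcommand{\tDelta}{\widetilde{\Delta}}

\begin{document}

\title[The double-affine length function as a maximum]{The double-affine length function as a maximum: short proofs of the $\eps=1$ theorem and the classification of covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a Kac-Moody group with Weyl group $W$ and Tits cone $\cT$. We give a short proof of the theorem of Muthiah and Orr that the length function on $\cT\rtimes W$ increases strictly along the Bruhat order. The proof writes the length of an element as a maximum over its factorizations. We also give short proofs, for all $\bG$, of their formula for length differences and of Philippe's theorem that the length grades the order.
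\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Bruhat order and previous work}

Fix a Kac-Moody group $\bG$, with Weyl group $W$ and integral Tits cone $\cT$. The semigroup $\WTits=\cT\rtimes W$ plays the role of the affine Weyl group for $\bG$ over a local field. For $\bG$ untwisted affine, Braverman, Kazhdan, and Patnaik \cite{BKP} equipped it with a preorder, the {\bf Bruhat order}, generated by relations $x\to xs_a$ in which $s_a$ is an affine reflection. Muthiah \cite{M} showed for all $\bG$ that this is a partial order, using a length function with values in $\ZZ\oplus\ZZ\eps$. He asked whether the {\bf length function} $\ell$ obtained at $\eps=1$ is still compatible with the order. Muthiah and Orr \cite{MO} proved that it is.

\begin{Theorem}[\cite{MO}; Theorem \ref{thm:main} below]\label{intro:main}
Let $\bG$ be any Kac-Moody group. If $x<y$ in $\WTits$, then $\ell(x)<\ell(y)$.
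\end{Theorem}

The proof in \cite{MO} compares the inversion sets of $x^{-1}$ and $(xs_a)^{-1}$, which are usually infinite. It injects the first into the second, identifies the complement with a set $\Inv^{++}_x(s_a)$, proves that this set is finite, and relates its size to $\ell$ by truncation. We know of no other proof; the later papers \cite{P,HP,MP} quote the result.

\subsection{Setting $\eps=1$}

Our proof involves no affine inversion sets. Write $|w|$ for the Coxeter length of $w\in W$. Then
\begin{align}\label{eq:intro-max}
\ell(x)=\max\bigl\{\langle\lambda,2\rho\rangle+|u|-|v| \ \bigm|\ x=v\pi^\lambda u^{-1},\ u,v\in W\bigr\}.
\end{align}
Given a factorization of $x$, the reflection in $xs_a$ can be absorbed either into $u$ or into $v$. When $x\to xs_a$, one of these two choices increases the quantity being maximized, and Theorem \ref{intro:main} follows. The complete argument is Section \ref{sec:length}.

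For finite $W$, formula \eqref{eq:intro-max} is due to Schremmer \cite[Lemma 2.3]{S}, and belongs to his theory of length positive elements. Dean \cite{De} has carried that theory over to $\WTits$, and Philippe \cite{P} expresses $\ell$ through the factorization at which we show the maximum is attained. The two ways of absorbing a reflection are familiar from descriptions of covers by the quantum Bruhat graph \cite{LS,We,S}. Our contribution is the observation that they prove Theorem \ref{intro:main}, without any need to locate the maximum for $xs_a$.

Muthiah and Orr also determine the length difference exactly.

\begin{Theorem}[\cite{MO}; Theorem \ref{thm:difference} below]\label{intro:difference}
If $x\to xs_a$ in $\WTits$, then $\Inv^{++}_x(s_a)$ is finite and has $\ell(xs_a)-\ell(x)$ elements.
\end{Theorem}

Here we keep their idea of truncation. We replace the maps between inversion sets by an identity among four squares, and finiteness becomes a consequence of the count instead of a prerequisite for it.

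\subsection{Classifying covers}

Write $x\lhd y$ when $y$ covers $x$. The following was conjectured in \cite{MO} and proved there in untwisted affine ADE type. Philippe \cite{P} proved it in general, by a long analysis that depends on whether the $W$-orbit of the coweight changes.

\begin{Theorem}[\cite{P}; Theorem \ref{thm:covers} below]\label{intro:covers}
Let $\bG$ be any Kac-Moody group and $x,y\in\WTits$. Then $x\lhd y$ exactly when $x<y$ and $\ell(y)=\ell(x)+1$.
\end{Theorem}

We deduce it from Theorem \ref{intro:difference} by constructing one chain of three steps, uniformly in all types. The chain lies in a coset of a dihedral reflection subgroup. For Coxeter groups, the study of the Bruhat order through such subgroups goes back to Dyer \cite{Dy}, and chains of three steps are used case by case in \cite[\S\S6--7]{MO}.

Apart from the standard facts in Section \ref{sec:standard}, everything we use is proved below.

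\section{Notation}\label{sec:notation}

\subsection{The root system of $\bG$}\label{sec:standard}

Let $\Delta=\Delta^+\sqcup-\Delta^+$ be the set of real roots and $P$ the coweight lattice. Choose $\rho$ pairing to $1$ with each simple coroot. The Tits cone $\cT\subset P$ consists of those $\mu$ whose $W$-orbit contains a dominant coweight; this coweight is unique and is denoted $\mu_+$. For $w\in W$ put $\Inv(w)=\{\gamma\in\Delta^+\mid w\gamma<0\}$, so that $|w|=\#\Inv(w)$. For $v,w\in W$ and $\beta\in\Delta^+$ we have
\begin{gather}
|ws_\beta|>|w| \text{ if } w\beta>0,\qquad |ws_\beta|<|w| \text{ if } w\beta<0,\label{eq:reflection}\\
|w^{-1}v|=|w|+|v|-2\,\#\bigl(\Inv(w^{-1})\cap\Inv(v^{-1})\bigr),\label{eq:distance}\\
\rho-v\rho=\sum_{\gamma\in\Inv(v^{-1})}\gamma.\label{eq:rho}
\end{gather}
In Section \ref{sec:covers} we also use that $\cT$ is the intersection of $P$ with a convex cone, and that the only roots proportional to $\beta$ are $\pm\beta$. See \cite[Chapters 3 and 5]{Ka} and \cite[\S\S1.3--1.4]{Ku}.

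\subsection{Affine roots}

Let $\tDelta=\{\beta+n\pi\mid\beta\in\Delta,\ n\in\ZZ\}$. The {\it classical part} of $a=\beta+n\pi$ is $\bar a=\beta$. We write $a>0$ if $n>0$, or if $n=0$ and $\beta>0$; otherwise $a<0$. Thus the sign of $a$ is the lexicographic sign of the pair ($n$, height of $\beta$), which is additive in $a$.

The group $W_P=P\rtimes W$, which contains $\WTits$, acts linearly on $\ZZ\Delta\oplus\ZZ\pi$ and preserves $\tDelta$:
\begin{align*}
\pi^\mu w(\gamma+m\pi)=w\gamma+(m+\langle\mu,w\gamma\rangle)\pi.
\end{align*}
The reflection in $a=\beta+n\pi$ is the involution $s_a=s_{-a}=\pi^{n\beta^\vee}s_\beta$. For $b\in\tDelta$ and $x\in W_P$,
\begin{align}\label{eq:sa}
s_ab=b-\langle\beta^\vee,\bar b\rangle a,\qquad xs_ax^{-1}=s_{xa}.
\end{align}
(For $\beta>0$, the positive one of $\pm a$ is called $\beta[n]$ in \cite{MO}.)

\subsection{Order and length}

For $x\in W_P$ and $a\in\tDelta$, write $x\to xs_a$ if $a$ and $xa$ have the same sign. We may always replace $a$ by $-a$ to make both positive. The Bruhat order on $\WTits$ is the reflexive and transitive closure of the arrows with both ends in $\WTits$. We do not assume that it is antisymmetric.

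For $\mu\in\cT$ put $N_\mu=\{\gamma\in\Delta^+\mid\langle\mu,\gamma\rangle<0\}$. The length function of \cite{M,MO} is
\begin{align}\label{eq:length}
\ell(\pi^\mu w)=\langle\mu_+,2\rho\rangle+\#\bigl(\Inv(w^{-1})\setminus N_\mu\bigr)-\#\bigl(\Inv(w^{-1})\cap N_\mu\bigr).
\end{align}
In \cite{MO} the first term is rounded down if it is not an integer. For comparable elements the coweights $\mu_+$ differ by an element of the coroot lattice. Their lengths therefore differ by an integer, which rounding does not change, and we omit the rounding.

\section{The length function and proof of Theorem \ref{intro:main}}\label{sec:length}

\subsection{A maximum formula}

A {\it factorization} of $x\in W_P$ is an expression $x=v\pi^\lambda u^{-1}$ with $u,v\in W$ and $\lambda\in P$. Its {\it value} is $\langle\lambda,2\rho\rangle+|u|-|v|$.

\begin{Proposition}\label{prop:max}
The length of $x\in\WTits$ is the largest value of a factorization of $x$.
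\end{Proposition}

\begin{proof}
Let $x=\pi^\mu w$. For $\gamma\in\Delta^+$ define
\begin{align*}
\kappa_x(\gamma)=
\begin{cases}
\langle\mu,\gamma\rangle+1&\text{if }\gamma\in\Inv(w^{-1}),\\
\langle\mu,\gamma\rangle&\text{otherwise.}
\end{cases}
\end{align*}
There is one factorization for each $v\in W$, with $\lambda=v^{-1}\mu$ and $u=w^{-1}v$. By \eqref{eq:distance} and \eqref{eq:rho}, its value is
\begin{align}\label{eq:value}
\langle\mu,2v\rho\rangle+|w^{-1}v|-|v|=\langle\mu,2\rho\rangle+|w|-2\sum_{\gamma\in\Inv(v^{-1})}\kappa_x(\gamma).
\end{align}
Since $\kappa_x\le0$ on $N_\mu$ and $\kappa_x\ge0$ off $N_\mu$, any $v$ with $\Inv(v^{-1})=N_\mu$ gives the largest value.

Take a shortest $v$ with $v^{-1}\mu=\mu_+$. Dominance of $\mu_+$ gives $N_\mu\subset\Inv(v^{-1})$, and gives $\langle\mu,\gamma\rangle\le0$ for $\gamma\in\Inv(v^{-1})$. The last inequality is strict, since otherwise $s_\gamma v$ would be a shorter choice. So $\Inv(v^{-1})=N_\mu$. By \eqref{eq:distance}, the value for this $v$ is $\langle\mu_+,2\rho\rangle+|w|-2\,\#(\Inv(w^{-1})\cap N_\mu)$, which is \eqref{eq:length}.
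\end{proof}

\subsection{Absorbing a reflection}

We need one inequality, well known from the theory of the quantum Bruhat graph \cite{BFP}.

\begin{Lemma}\label{lem:height}
If $\alpha\in\Delta^+$, then $|s_\alpha|<\langle\alpha^\vee,2\rho\rangle$.
\end{Lemma}

\begin{proof}
Pairing \eqref{eq:rho} for $v=s_\alpha$ with $\alpha^\vee$ gives
\begin{align}\label{eq:height}
\langle\alpha^\vee,2\rho\rangle=\sum_{\gamma\in\Inv(s_\alpha)}\langle\alpha^\vee,\gamma\rangle.
\end{align}
Each of the $|s_\alpha|$ terms is a positive integer, because $\gamma-\langle\alpha^\vee,\gamma\rangle\alpha<0$. The term $\gamma=\alpha$ equals $2$.
\end{proof}

\begin{Theorem}\label{thm:main}
If $x,y\in\WTits$ and $x\to y$, then $\ell(x)<\ell(y)$. Hence the Bruhat order is a partial order, and $\ell$ is strictly increasing on it.
\end{Theorem}

\begin{proof}
Let $y=xs_a$ with $a>0$ and $xa>0$, and let $x=v\pi^\lambda u^{-1}$ be any factorization. By Proposition \ref{prop:max}, it suffices to find a factorization of $y$ of larger value. Write
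\begin{align*}
a=u\alpha+n\pi,\qquad xa=v\alpha+m\pi,
\end{align*}
where $\alpha\in\Delta$ and $m=n+\langle\lambda,\alpha\rangle$. Both $n$ and $m$ are nonnegative. Since $y=v\pi^{\lambda+n\alpha^\vee}s_\alpha u^{-1}$ and $s_\alpha(\lambda+n\alpha^\vee)=\lambda-m\alpha^\vee$, we have two factorizations
\begin{align}\label{eq:two}
y=v\,\pi^{\lambda+n\alpha^\vee}(us_\alpha)^{-1}=(vs_\alpha)\,\pi^{\lambda-m\alpha^\vee}u^{-1}.
\end{align}

If $\alpha>0$, take the first. The value changes by
\begin{align*}
n\langle\alpha^\vee,2\rho\rangle+|us_\alpha|-|u|.
\end{align*}
For $n\ge1$ this is positive by Lemma \ref{lem:height}, as $|us_\alpha|\ge|u|-|s_\alpha|$. For $n=0$ it is positive by \eqref{eq:reflection}, as $u\alpha=a>0$.

If $\alpha<0$, take the second. The value changes by
\begin{align*}
m\langle-\alpha^\vee,2\rho\rangle+|v|-|vs_\alpha|.
\end{align*}
For $m\ge1$ this is positive by Lemma \ref{lem:height} applied to $-\alpha$, as $|vs_\alpha|\le|v|+|s_\alpha|$. For $m=0$ it is positive by \eqref{eq:reflection}, as $v(-\alpha)=-xa<0$.
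\end{proof}

\section{Length differences and proof of Theorem \ref{intro:difference}}\label{sec:difference}

Following \cite{MO}, for $a>0$ we set
\begin{align*}
\Inv^{++}_x(s_a)=\{b\in\tDelta\mid b,\ xb,\ -s_ab,\ -xs_ab\text{ are all positive}\}.
\end{align*}

\subsection{Truncation}

Let $\cS\subset\Delta^+$ be finite and let $x\in\WTits$. Denote by $d_\cS(x)$ the number of pairs $\pm b$ in $\tDelta$ such that $b$ and $xb$ have opposite signs and the classical part of $xb$ lies in $\pm\cS$. The next lemma and equation \eqref{eq:truncated} are the part of the argument that we take from \cite[\S3.1, \S5]{MO}.

\begin{Lemma}\label{lem:truncation}
If $x=\pi^\mu w\in\WTits$ and $\cS\supset N_\mu\cup\Inv(w^{-1})$, then $d_\cS(x)$ is finite and
\begin{align*}
\ell(x)=d_\cS(x)+\Bigl\langle\mu,\,2\rho-\sum_{\gamma\in\cS}\gamma\Bigr\rangle.
\end{align*}
\end{Lemma}

\begin{proof}
Let $\gamma\in\cS$. The root $\gamma+m\pi$ is positive exactly when $m\ge0$. Its preimage under $x$ is $w^{-1}\gamma+(m-\langle\mu,\gamma\rangle)\pi$, which is positive exactly when $m\ge\kappa_x(\gamma)$. Therefore
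\begin{align*}
d_\cS(x)=\sum_{\gamma\in\cS}|\kappa_x(\gamma)|=\sum_{\gamma\in\cS}\langle\mu,\gamma\rangle+|w|-2\sum_{\gamma\in N_\mu}\kappa_x(\gamma).
\end{align*}
Compare this with \eqref{eq:value}, which equals $\ell(x)$ when $\Inv(v^{-1})=N_\mu$.
\end{proof}

\subsection{The count}

\begin{Theorem}\label{thm:difference}
Suppose that $x$ and $y=xs_a$ lie in $\WTits$, with $a>0$ and $xa>0$. Then $\Inv^{++}_x(s_a)$ is finite, and $\ell(y)-\ell(x)=\#\Inv^{++}_x(s_a)$.
\end{Theorem}

\begin{proof}
Write $x=\pi^\mu w$, $a=\beta+n\pi$, and $\theta=w\beta$, so that $y=\pi^{\mu+n\theta^\vee}s_\theta w$. Call a finite set $\cS\subset\Delta^+$ {\it admissible} if it contains $\Inv(s_\theta)$, satisfies the hypothesis of Lemma \ref{lem:truncation} for both $x$ and $y$, and has $\pm\cS$ stable under $s_\theta$. Every finite subset of $\Delta^+$ is contained in an admissible one.

Fix an admissible $\cS$. The reflection $s_\theta$ permutes $\cS\setminus\Inv(s_\theta)$ and negates pairings with $\theta^\vee$. So \eqref{eq:height}, which is valid for roots of either sign, gives $\sum_{\gamma\in\cS}\langle\theta^\vee,\gamma\rangle=\langle\theta^\vee,2\rho\rangle$. By Lemma \ref{lem:truncation},
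\begin{align}\label{eq:truncated}
\ell(y)-\ell(x)=d_\cS(y)-d_\cS(x).
\end{align}

Let $R=\{b\in\tDelta\mid w\bar b\in\pm\cS\}$, a set stable under $s_a$ and under negation. For $b\in R$, let $p,p',q,q'\in\{0,1\}$ record the positivity of $b,\ s_ab,\ xb,\ xs_ab$ respectively, with $1$ meaning positive. By the definition of $d_\cS$ and the substitution $b\mapsto s_ab$,
\begin{align*}
2d_\cS(x)=\sum_{b\in R}(p-q)^2=\sum_{b\in R}(p'-q')^2,\qquad
2d_\cS(y)=\sum_{b\in R}(p-q')^2=\sum_{b\in R}(p'-q)^2.
\end{align*}
Each sum has finitely many nonzero terms. The identity
\begin{align*}
(p-q')^2+(p'-q)^2-(p-q)^2-(p'-q')^2=2(p-p')(q-q')
\end{align*}
now turns \eqref{eq:truncated} into
\begin{align*}
\ell(y)-\ell(x)=\frac12\sum_{b\in R}(p-p')(q-q').
\end{align*}

By \eqref{eq:sa}, we have $b-s_ab=c\,a$ and $xb-xs_ab=c\,xa$ for the same integer $c$. As $a$ and $xa$ are positive, $p-p'$ and $q-q'$ are both $\ge0$ if $c\ge0$, and both $\le0$ if $c\le0$. Each summand is therefore $0$ or $1$, and it is $1$ exactly when $b$ or $-b$ belongs to $\Inv^{++}_x(s_a)$. Hence
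\begin{align*}
\ell(y)-\ell(x)=\#\bigl(R\cap\Inv^{++}_x(s_a)\bigr).
\end{align*}
The left side does not depend on $\cS$, and any finite subset of $\tDelta$ lies in $R$ for some admissible $\cS$. The theorem follows.
\end{proof}

\section{Classification of covers}\label{sec:covers}

\subsection{Staying in the Tits cone}

We will build a chain in $W_P$. The following fact, which is also proved in \cite{P}, keeps it inside $\WTits$.

\begin{Lemma}\label{lem:lower}
If $x\in W_P$, $y\in\WTits$, and $x\to y$, then $x\in\WTits$.
\end{Lemma}

\begin{proof}
Choose a factorization $x=v\pi^\lambda u^{-1}$. The computation leading to \eqref{eq:two} is valid in $W_P$, and it shows that $\lambda+n\alpha^\vee$ and $\lambda-m\alpha^\vee$ lie in $\cT$, with $m,n\ge0$. By convexity, $\lambda\in\cT$.
\end{proof}

\subsection{A dihedral chain}

\begin{Proposition}\label{prop:chain}
If $x\to y$ in $\WTits$ and $\ell(y)-\ell(x)>1$, then there is a chain $x\to z\to z'\to y$ in $\WTits$.
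\end{Proposition}

\begin{proof}
Call a root $c\in\tDelta$ {\it good} if $c>0$ and $xc>0$, and write $y=xs_a$ with $a$ good. Then $\Inv^{++}_x(s_a)$ is the set of $c$ for which $c$ and $-s_ac$ are both good. By Theorem \ref{thm:difference}, this set is finite and contains some $b\ne a$. Put $t=s_bs_a$, and for $j\in\ZZ$ define
\begin{align*}
a_{2j}=t^ja,\qquad a_{2j+1}=t^jb,\qquad r_j=s_{a_j}.
\end{align*}
From $s_at=t^{-1}s_a$, $s_aa=-a$, and $s_ab=-t^{-1}b$ we get $s_aa_j=-a_{-j}$ and $r_j=t^js_a$. Consequently
\begin{align}\label{eq:dihedral}
r_ia_j=-a_{2i-j},\qquad r_ir_jr_k=r_{i-j+k}.
\end{align}
The roots $a_{-1}=-s_ab$, $a_0=a$, and $a_1=b$ are good.

We claim that some $a_j$ is not good. Otherwise the set $A=\{a_j\mid j\in\ZZ\}$ lies in $\Inv^{++}_x(s_a)$, so it is finite. The sum $\sigma$ of its elements is nonzero, since they are all positive. Both $-s_a$ and $-s_b$ permute $A$, so $2\sigma=\sigma-s_a\sigma=\sigma-s_b\sigma$. By \eqref{eq:sa}, this vector is a multiple of both $a$ and $b$. That is impossible, because distinct positive roots are not proportional.

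The maximal interval of integers around $0$ on which $a_j$ is good therefore has an endpoint $i$. As this interval contains $-1,0,1$, there is a sign $e=\pm1$ such that $a_i$ and $a_{i-e}$ are good and $a_{i+e}$ is not. Set $k=e$ if $a_{i+e}<0$. Otherwise $xa_{i+e}<0$, and we set $k=-e$. In both cases $a_{i+k}$ and $xa_{i-k}$ have opposite signs. We obtain the chain
\begin{align*}
x\ \to\ xr_i\ \to\ xr_ir_{i+k}\ \to\ xr_ir_{i+k}r_k=y.
\end{align*}
Indeed, the first arrow holds because $a_i$ is good. By \eqref{eq:dihedral}, the second holds because $xr_ia_{i+k}=-xa_{i-k}$ has the sign of $a_{i+k}$. The third holds because $a_k>0$ and $xr_ir_{i+k}a_k=xa_{-k}>0$. Applying Lemma \ref{lem:lower} twice shows that the chain lies in $\WTits$.
\end{proof}

\begin{Theorem}\label{thm:covers}
For $x,y\in\WTits$, we have $x\lhd y$ exactly when $x<y$ and $\ell(y)=\ell(x)+1$.
\end{Theorem}

\begin{proof}
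Each arrow raises $\ell$ by a positive integer, by Theorem \ref{thm:main}. So if $x<y$ and $\ell(y)=\ell(x)+1$, no element lies strictly between $x$ and $y$. Conversely, a cover must be a single arrow, and by Proposition \ref{prop:chain} that arrow raises $\ell$ by exactly $1$.
\end{proof}

\end{document}
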